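\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremSV}{Theorem A}

\title{Acyclic colouring without counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove in less than a page that every graph of maximum degree $\Delta\ge2$
has an acyclic colouring with
$\Delta+\lceil\frac32(\Delta^2-\Delta)^{2/3}\rceil$ colours. This implies the
theorem of Sereni and Volec for all values of its parameters, and it improves
the lower-order terms in the bound of Gon\c{c}alves, Montassier and Pinlou.
The proof is an induction consisting of two counts and the Cauchy--Schwarz
inequality. It does not enumerate cycles, and it does not use ``dangerous
pairs'' or any other auxiliary constraint.
\end{abstract}

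\section{Introduction}

Graphs are finite and simple, and $N(v)$ is the set of neighbours of $v$.
A vertex colouring is \emph{acyclic} if it is proper and no cycle receives only
two colours~\cite{Gru}. The least number of colours in an acyclic colouring of
$G$ is denoted by $\chi_a(G)$. We give a simple proof of the following theorem.

\begin{theoremSV}[Sereni and Volec~\cite{SV}]
Let $\Delta$ be a positive integer and let $\kappa\ge2/\Delta^{2/3}$ be real.
Every graph $G$ with maximum degree $\Delta$ satisfies
\[
\chi_a(G)\le f(\Delta,\kappa):=
\left(\frac1\kappa+\frac32\sqrt{\frac{3\kappa}2}\right)\Delta^{4/3}
+\Delta-\frac{\Delta^{1/3}}\kappa .
\]
In particular, if $\Delta\ge3$ then
$\chi_a(G)\le\frac9{2^{5/3}}\Delta^{4/3}+\Delta<2.83483\,\Delta^{4/3}+\Delta$.
\end{theoremSV}

\paragraph{Known bounds.}
Alon, McDiarmid and Reed~\cite{AMR} proved
$\chi_a(G)\le\lceil50\Delta^{4/3}\rceil$ with the Lov\'asz Local Lemma. They
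also showed that some graphs need $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$
colours. Ndreca, Procacci and Scoppola~\cite{NPS} lowered the upper bound to
$\lceil6.59\Delta^{4/3}+3.3\Delta\rceil$. Theorem~A was proved by entropy
compression. With the same method, Gon\c{c}alves, Montassier and
Pinlou~\cite{GMP} obtained the best published bound for large $\Delta$ that we
know of: for $\Delta\ge24$,
\begin{equation}\label{eq:GMP}
\chi_a(G)<\tfrac32\Delta^{4/3}+
\min\left\{5\Delta-14,\ \Delta+\frac{8\Delta^{4/3}}{\Delta^{2/3}-4}+1\right\}.
\end{equation}
(We recall that a smaller leading constant, for sufficiently large $\Delta$,
was announced in the preprint~\cite{KL}, using a Moser-type algorithm. We have
not verified that result and do not use it.)

\paragraph{The simplest earlier proof.}
The shortest route to Theorem~A that we know of replaces entropy compression by
Rosenfeld's inductive counting~\cite{Ros}. Wanless and Wood~\cite{WW} turned
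this method into a general framework, and Chuet, Cohen and
Pirot~\cite[Section~2]{CCP} worked it out for acyclic colouring. Together with
the estimates in~\cite{SV}, it gives Theorem~A, up to rounding, as follows.
\begin{enumerate}
\item Choose a threshold, call two vertices \emph{dangerous} if they have at
least that many common neighbours, and bound the number of dangerous pairs at a
vertex.
\item Restrict to colourings in which dangerous pairs get different colours.
\item For each $\ell\ge2$, bound the number of $2\ell$-cycles through a vertex
that can still be two-coloured.
\item For each such cycle, uncolour $2\ell-2$ vertices and apply the induction
hypothesis $2\ell-3$ times.
\item Sum the resulting series over $\ell$ and optimise the parameters.
\end{enumerate}
A variant in~\cite{GMP} avoids the series by also forbidding two-coloured paths
on six vertices. It still needs special pairs, a count of $4$-cycles and a
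count of paths.

\paragraph{What is new.}
We keep Rosenfeld's induction and remove steps 1, 2, 3 and~5. In place of
step~4, we uncolour a single neighbour of the new vertex, whatever the length
of the cycle. The resulting bound is also stronger.

\begin{theorem}\label{thm:main}
Let $\Delta\ge2$ be an integer, and put $D=\Delta(\Delta-1)$ and
$\tau=\frac12D^{2/3}$. Let $k\ge\Delta+3\tau$ be an integer. Every $n$-vertex
graph $G$ with maximum degree at most $\Delta$ has at least $\tau^n$ acyclic
colourings with colours from $\{1,\dots,k\}$. In particular,
\[
\chi_a(G)\le\Delta+\left\lceil\tfrac32D^{2/3}\right\rceil .
\]
\end{theorem}

Section~\ref{sec:proof} contains the whole proof and uses no result from the
literature. Section~\ref{sec:deduce} checks that this bound is smaller than
those of Theorem~A and~\eqref{eq:GMP}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $a(G)$ be the number of acyclic colourings of $G$ with colours from
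$\{1,\dots,k\}$. The graph with no vertices has one colouring, so it suffices
to prove that
\[
a(G)\ge\tau\,a(G-v)
\]
for every graph $G$ of maximum degree at most $\Delta$ and every vertex $v$ of
$G$. We use induction on the number of vertices. Put $A=a(G-v)$. By induction,
$a(G-v-u)\le A/\tau$ for every $u\in N(v)$; this is vacuous if $v$ is the only
vertex.

Consider the pairs $(c,x)$ in which $c$ is an acyclic colouring of $G-v$ and
$x$ is a colour that $c$ does not use on $N(v)$. There are at least
$(k-\Delta)A\ge3\tau A$ of them. Giving $v$ the colour $x$ turns these pairs
into distinct proper colourings of $G$. Let $B$ be the set of \emph{bad} pairs,
those for which this colouring is not acyclic. It suffices to show that
$|B|\le2\tau A$. Define
\[
S(c,x)=\{u\in N(v):\ u\text{ has a neighbour $w\ne v$ with }c(w)=x\}.
\]
Call $u\in S(c,x)$ a \emph{witness} for $(c,x)$ if another vertex of $S(c,x)$
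has the same colour as $u$. Every bad pair has at least two witnesses: it
creates a cycle through $v$ on which two colours alternate, and both neighbours
of $v$ on this cycle are witnesses.

\medskip\noindent\emph{First count.}
For a fixed $c$, each $u\in N(v)$ lies in $S(c,x)$ for at most $\Delta-1$
colours $x$. Hence
\begin{equation}\label{eq:first}
\sum_{(c,x)\in B}|S(c,x)|\le DA .
\end{equation}

\noindent\emph{Second count.}
Let each bad pair $(c,x)$ pay $1/|S(c,x)|$ to each of its witnesses. Fix
$u\in N(v)$, and sort the pairs that pay $u$ into classes according to
$(c',x)$, where $c'$ is the restriction of $c$ to $G-v-u$. There are at most
$A/\tau$ choices for $c'$. Given $c'$, there are at most $\Delta-1$ choices for
$x$, because $c'$ uses $x$ on a neighbour of $u$ other than $v$.

Since $c(u)\ne x$, the vertices of colour $x$ are the same under $c$ and $c'$.
So all pairs in one class have the same set $S=S(c,x)$. They differ only in
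$c(u)$, which is one of the colours that $c'$ uses on $S\setminus\{u\}$. Each
class therefore has fewer than $|S|$ members, and pays $u$ less than $1$ in
total. Thus each of the at most $\Delta$ neighbours of $v$ receives at most
$(\Delta-1)A/\tau$. As every bad pair pays at least twice,
\begin{equation}\label{eq:second}
\sum_{(c,x)\in B}\frac1{|S(c,x)|}\le\frac{DA}{2\tau}.
\end{equation}

By the Cauchy--Schwarz inequality, $|B|^2$ is at most the product of the sums
in \eqref{eq:first} and~\eqref{eq:second}. Since $D^2=(2\tau)^3$, we get
$|B|^2\le D^2A^2/(2\tau)=(2\tau A)^2$, as required. \qed

\section{Comparison with the earlier bounds}\label{sec:deduce}

\begin{proof}[Proof of Theorem~A]
If $\Delta=1$, then $\kappa\ge2$ and
$\chi_a(G)=2<1+\sqrt{27\kappa/8}=f(1,\kappa)$. Let $\Delta\ge2$ and put
$t=\kappa\Delta^{2/3}$. Using $\Delta\ge\sqrt D$ and the AM--GM inequality for
three terms,
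\[
f(\Delta,\kappa)-\Delta=\frac Dt+\Delta\sqrt{\frac{27t}8}
\ \ge\ \frac Dt+2\sqrt{\frac{27Dt}{32}}
\ \ge\ \frac9{2^{5/3}}\,D^{2/3}\ >\ \frac32D^{2/3}+1 .
\]
The last step holds because $9/2^{5/3}>5/2$ and $D\ge1$. So
Theorem~\ref{thm:main} gives $\chi_a(G)<f(\Delta,\kappa)$. The final assertion
of Theorem~A follows by taking $\kappa=2^{5/3}/3$.
\end{proof}

Next, $(1-1/\Delta)^{2/3}\le1-2/(3\Delta)$ by concavity, so
$\frac32D^{2/3}\le\frac32\Delta^{4/3}-\Delta^{1/3}$. The rounding in
Theorem~\ref{thm:main} adds less than $1$, and the case $\Delta=1$ is trivial.
Hence
\[
\chi_a(G)<\tfrac32\Delta^{4/3}+\Delta\qquad\text{for every }\Delta\ge1 .
\]
This improves both bounds in~\eqref{eq:GMP} and removes the condition
$\Delta\ge24$. For example, when $\Delta=27$, Theorem~\ref{thm:main} gives
$146$ colours, while the optimised value in the arXiv version of~\cite{GMP} is
$194$.

\section{Remarks}

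\paragraph{Why dangerous pairs are not needed.}
A vertex of $K_{\Delta,\Delta}$ lies on about $\Delta^3/2$ cycles of length
four, so a plain union bound over cycles needs order $\Delta^{3/2}$ colours.
Earlier proofs use dangerous pairs to discard most of these cycles in advance.
Here the sums run over bad pairs, and each bad pair appears once, however many
cycles it creates. Inequality~\eqref{eq:first} is the edge count that bounds
the number of dangerous pairs in~\cite{AMR,SV}, applied to colours instead of
vertices. The new observation is that $S(c,x)$ contains both neighbours of $v$
on every two-coloured cycle, of any length, and can still be recovered after
one of them is uncoloured. Cauchy--Schwarz then takes the place of a threshold.

\paragraph{List colouring.}
The palette is used only to say that $v$ has at least $k-\Delta$ colours that
do not appear on $N(v)$. So Theorem~\ref{thm:main} and its proof hold unchanged
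when each vertex must be coloured from its own list of $k$ colours.

\end{document}
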